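\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rest}{\mathbin{\restriction}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Foreman's principle for small closed forcing]{Foreman's maximality principle for small closed forcing, without Radin forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From an $\aleph_{\kappa^{++}}$-strong cardinal $\kappa$, Golshani and Hayut obtained a model in which, whenever $\lambda$ is uncountable, each non-trivial $\lambda$-closed forcing notion of size at most $2^{<\lambda}$ collapses a cardinal. Their proof rests on extender based Radin forcing. We give a short proof using Cohen forcing, the linear iteration of one extender, and Bukovsk\'y's characterization of generic extensions. A $(\kappa^++1)$-strong cardinal suffices, and $GCH$ is not assumed.
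\end{abstract}
\maketitle

\section{Introduction}

According to Foreman's maximality principle \cite{FMS}, a non-trivial forcing notion which adds no reals has to collapse a cardinal. Golshani and Hayut \cite{GH} studied two special cases:
\begin{enumerate}
\item Non-trivial $c.c.c.$ forcing always adds a real.
\item Whenever $\lambda$ is an uncountable cardinal, each non-trivial $\lambda$-closed forcing notion of size at most $2^{<\lambda}$ collapses a cardinal.
\end{enumerate}
They noted that (1) is equivalent to Souslin's hypothesis. Their main result \cite[Theorem 3.1]{GH} is the consistency of (2), relative to a cardinal $\kappa$ which is $\aleph_{\kappa^{++}}$-strong. The hard part is to make $2^\nu$ singular for all infinite $\nu$, which entails the global failure of $GCH$ first obtained by Foreman and Woodin \cite{FW}. For this they adapt the extender based Radin forcing of Merimovich \cite{M1} and Friedman--Golshani \cite{FG}. That construction needs a sequence of $\kappa^+$ extenders with a coherent system of guiding generics, and it relies on the Prikry property and the preservation arguments of those papers.

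We prove the same theorem, from a weaker hypothesis, without defining any Prikry type forcing. After some Cohen forcing we iterate a single extender, obtaining models $M_\xi$ and critical points $\kappa_\xi$. To each $M_\xi$ we adjoin a long list $a_\xi$ of subsets of $\kappa_\xi$, in such a way that the models $M_\xi[a_\xi]$ decrease and $M_\xi[a_\xi]$ is a $\kappa_\xi^+$-$c.c.$ extension of $M_\xi$. In the last model, the listed sets bound the power function from below and the chain conditions bound it from above. This occupies Section 2. Section 3 deduces (2), and Section 4 shows that (1) can hold in the same model.

The analysis of Prikry extensions by decreasing sequences of iterates is due to Bukovsk\'y \cite{B2} and Dehornoy \cite{D}. The work closest to ours is Hayut's \cite{H}, which treats extender based Prikry forcing, interleaved collapses and Radin forcing from this point of view. Our Lemma \ref{limit} extends to long iterations his argument for $\omega$ steps \cite[Section 1]{H}. Prescribing a Cohen generic on the range of an embedding is an idea of Woodin (see \cite{C}), and Cohen generics are combined with the $\omega$-th iterate of an extender in \cite{M2} and \cite[Section 3]{H}. The restriction of a Cohen generic to the ultrapower, used in Lemma \ref{successor}, also occurs in \cite[Section 6]{GH}. What is added here is a successor step which accepts an arbitrary $\kappa^+$-$c.c.$ generic list. Because of it, we never need to know which forcing appears at a limit stage.

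A forcing notion is \emph{non-trivial} if every condition has two incompatible extensions, and \emph{$\lambda$-closed} if decreasing sequences of length less than $\lambda$ have lower bounds. A cardinal $\kappa$ is \emph{$\gamma$-strong} if it is the critical point of some $j\colon V\to M$ with $j(\kappa)>\gamma$ and $V_\gamma\subseteq M$. A set $R$ of pairs of ordinals is \emph{$\mu$-narrow} if $|\{\beta:(\alpha,\beta)\in R\}|\le\mu$ for all $\alpha$. Besides the basic theory of forcing, extenders and iterated ultrapowers, we use two classical theorems of $ZFC$.

\begin{fact}[Easton's lemma; see \cite{C}]\label{easton}
Let $\PP$ be $\mu^+$-$c.c.$ and let $\QQ$ be $\mu^+$-closed. Then $\QQ$ adds no $\mu$-sequences of ordinals to $V^{\PP}$. Also $\PP$ is $\mu^+$-$c.c.$ in $V^{\QQ}$, and hence has no new antichains there.
\end{fact}

\begin{fact}[Bukovsk\'y \cite{B1}; see {\cite[Theorem 2.3]{FFS}}]\label{buk}
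Let $M$ be an inner model of $W$, both satisfying $ZFC$, and let $\mu$ be an infinite cardinal of $M$. Then $W$ is a generic extension of $M$ by a forcing notion which is $\mu^+$-$c.c.$ in $M$ if and only if every function in $W$ from a set of ordinals to the ordinals is included in some $R\in M$ which is $\mu$-narrow in $M$.
\end{fact}

Here $W=M$ is allowed. Note that the criterion passes to intermediate models.

\section{Consistently, $2^{<\lambda}$ is singular for every uncountable $\lambda$}

This section provides the cardinal arithmetic behind statement (2).

\begin{theorem}\label{arithmetic}
If some cardinal $\kappa$ is $(\kappa^++1)$-strong, then it is consistent with $ZFC$ that $2^{<\lambda}$ is singular for every uncountable cardinal $\lambda$.
\end{theorem}

\begin{remark}
Taking $\lambda=\nu^+$, we see that $2^\nu$ is singular for all infinite $\nu$, so $GCH$ fails everywhere. Our model is a rank initial segment of an inner model of a generic extension, whereas that of \cite{GH} is a rank initial segment of a generic extension.
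\end{remark}

\begin{proof}[Proof of Theorem \ref{arithmetic}]
We first prepare an embedding and iterate it. Two lemmas then handle the successor and limit steps of the construction.

\medskip\noindent\emph{The embedding.}
Call the ground model $V^*$. Let $j\colon V^*\to M^*$ be the ultrapower by a $(\kappa,j(\kappa))$-extender witnessing the hypothesis. Each element of $M^*$ then belongs to $j(X)$ for some set $X$ of size at most $\kappa$. We may assume that $V^*$ is constructible from a set of ordinals: pass to $L[Z^*]$, where $Z^*$ codes a rank initial segment containing the extender.

In $V^*$ put $\theta=\beth_{\kappa^+}=|V_{\kappa^+}|$. This is a singular strong limit cardinal of cofinality $\kappa^+$, so $\theta^\kappa=\theta$. The hypothesis gives $H(\theta^+)^{V^*}\subseteq M^*$. As $j(\kappa)$ is inaccessible in $M^*$, we have $\theta^+\le(2^\theta)^{M^*}<j(\kappa)$.

Force over $V^*$ with $\CC\times\DD$, where
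\begin{itemize}
\item $\CC=\Add(\kappa^+,\theta^+\times j(\theta))$ adds subsets $c_{i,\beta}$ of $\kappa^+$, for $i<\theta^+$ and $\beta<j(\theta)$;
\item $\DD$ adds a function $\pi\colon j(\theta)\to\theta$ by partial functions of size at most $\theta$.
\end{itemize}
The set $\{(j(\alpha),\alpha):\alpha<\theta\}$ is a condition in $\DD$. We take the generic to contain it, so that
\begin{equation}\label{pi}
\pi(j(\alpha))=\alpha\qquad\text{for all }\alpha<\theta.
\end{equation}
Let $V=V^*[c,\pi]$, and fix a set of ordinals $Z$ with $V=L[Z]$.

The product $\CC\times\DD$ is $\kappa^+$-closed, $\CC$ is $(2^\kappa)^+$-$c.c.$, and $\DD$ is $\theta^+$-closed. By Fact \ref{easton}, $\kappa^+$, $\theta$ and $\theta^+$ remain cardinals in $V$, and every subset of $\theta$ in $V$ lies in $V^*[c]$. We still have $\theta^\kappa=\theta$ and $\cf\theta=\kappa^+$.

The pointwise image of the generic filter generates an $M^*$-generic filter on $j(\CC\times\DD)$. Indeed, a dense open set which belongs to $j(X)$, with $|X|\le\kappa$, includes $j(D)$, where $D$ is the intersection of the dense open sets in $X$; and $D$ is dense by closure. So $j$ lifts to $j\colon V\to M$, where $M$ is a generic extension of $M^*$ by forcing which is $j(\kappa^+)$-closed in $M^*$. The lift is again the ultrapower by a $(\kappa,j(\kappa))$-extender $E\in V$ (see \cite{C}). Since $H(\theta^+)^{V^*}\subseteq M\subseteq V$, the models $M$ and $V$ agree about $\kappa^+$, $\theta^+$ and $\cf\theta$.

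\medskip\noindent\emph{The iteration.}
Let $\langle M_\xi,j_{\eta\xi}:\eta\le\xi\in On\rangle$ be the linear iteration of $M_0=V$ by $E$ and its images, with direct limits at limit stages. All the iterates are well-founded (Gaifman \cite{G}; the usual proof for measures applies unchanged). Put
\[
\kappa_\xi=j_{0\xi}(\kappa),\qquad\theta_\xi=j_{0\xi}(\theta),\qquad Z_\xi=j_{0\xi}(Z).
\]
Thus $M_\xi=L[Z_\xi]$. The successors $\kappa_\xi^+$ and $\theta_\xi^+$ are always computed in $M_\xi$. We need the following properties.
\begin{enumerate}
\item[(a)] The iteration from stage $\eta$ onward is definable in $M_\eta$.
\item[(b)] For $\eta<\xi$ the critical point of $j_{\eta\xi}$ is $\kappa_\eta$. The sequence of the $\kappa_\eta$ is continuous, and $\kappa_\eta^+<\theta_\eta<\theta_\eta^+<\kappa_{\eta+1}$.
\item[(c)] For $\eta<\xi$, the models $M_\eta$ and $M_\xi$ agree about the successors of $\kappa_\eta$ and $\theta_\eta$, and in both $\cf\theta_\eta=\kappa_\eta^+$.
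\item[(d)] For $\eta\le\xi$, each $x\in M_\xi$ belongs to $j_{\eta\xi}(X)$ for some $X\in M_\eta$ with $|X|^{M_\eta}\le\kappa_\eta$.
\end{enumerate}
Clauses (a) and (b) are standard. Clause (c) holds for $\xi=\eta+1$ by elementarity, and then for all $\xi$ by (b). Clause (d) is proved by induction on $\xi$, and only the successor step needs an argument. If $x\in M_{\xi+1}$, then $x\in j_{\xi,\xi+1}(Y)$ for some $Y$ of size at most $\kappa_\xi$ in $M_\xi$. By induction $Y\in j_{\eta\xi}(X')$ with $|X'|^{M_\eta}\le\kappa_\eta$. In $M_\eta$, let $X$ be the union of those members of $X'$ which have size at most $\kappa_\eta$.

We stop at the least limit ordinal $\Omega$ such that
\begin{equation}\label{omega}
\cf^{M_\eta}(\Omega)>\kappa_\eta\qquad\text{for all }\eta<\Omega.
\end{equation}
To see that there is one, work in $V$ and take a cardinal $\rho\ge j(\kappa)$ with $\rho^\kappa=\rho$. Then $|j(\rho)|=\rho$. By elementarity and induction, $|j_{0\eta}(\rho)|=\rho$ for all $\eta<\rho^+$, so $\rho^+$ satisfies \eqref{omega}. Note that \eqref{omega} implies $\Omega=\sup_{\eta<\Omega}\kappa_\eta$.

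\medskip\noindent\emph{Good lists.}
A \emph{$\xi$-list} is a sequence $a=\langle a(\alpha):\alpha<\theta_\xi\rangle$ of subsets of $\kappa_\xi$, lying in some generic extension of $V$. We identify it with $\{(\alpha,\gamma):\gamma\in a(\alpha)\}$ and write $M_\xi[a]=L[Z_\xi,a]$. The list is \emph{good} if $M_\xi[a]$ is a $\kappa_\xi^+$-$c.c.$ generic extension of $M_\xi$.

Suppose that $a$ is good. In the corresponding complete Boolean algebra, consider the complete subalgebra generated by the values $\|\gamma\in\dot a(\alpha)\|$. It yields the same extension, and by the chain condition its size in $M_\xi$ is at most $\theta_\xi^{\kappa_\xi}=\theta_\xi$. Counting names, we get
\begin{equation}\label{upper}
M_\xi[a]\models 2^{\kappa_\xi}\le\theta_\xi.
\end{equation}
Moreover $\theta_\xi$ and $\theta_\xi^+$ remain cardinals in $M_\xi[a]$.

\begin{lemma}\label{successor}
Let $a$ be a good $0$-list. Then for some $i<\theta^+$ the following $1$-list is good:
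\begin{equation}\label{step}
a^i(\beta)=a(\pi(\beta))\cup(c_{i,\beta}\setminus\kappa)\qquad(\beta<j(\theta)).
\end{equation}
\end{lemma}

\begin{proof}
As just observed, $V[a]=V[H]$, where $H$ is generic for an algebra $\BB$ whose underlying set we may take to be a subset of $\theta$. The algebra $\BB$ and the map $(\alpha,\gamma)\mapsto\|\gamma\in\dot a(\alpha)\|$ are coded by a subset of $\theta$, so they lie in $V^*[c]$. By the chain condition of $\CC$, they lie in $V^*[c\rest X]$ for some $X\subseteq\theta^+\times j(\theta)$ of size at most $\theta$ in $V^*$. Choose $i<\theta^+$ such that $X$ is disjoint from $\{i\}\times j(\theta)$, and let $c_i=\langle c_{i,\beta}:\beta<j(\theta)\rangle$.

The list $a$ belongs to $V^*[c\rest X][H]$. The two-step iteration producing this model has a dense subset of size at most $\theta$. Hence the model equals $V^*[K]$, with $K$ generic for some $\QQ\in H(\theta^+)^{V^*}$. Both $\QQ$ and a nice $\QQ$-name for $a$ belong to $M^*$.

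The pair $(c_i,\pi)$ is generic over $V^*[c\rest X]$, a model containing $\BB$, and $H$ is generic over $V^*[c\rest X][c_i,\pi]\subseteq V$. By the product lemma, $(c_i,\pi)$ is generic over $V^*[K]$. So $(K,c_i,\pi)$ is $V^*$-generic for
\[
\RR=\QQ\times\Add(\kappa^+,j(\theta))^{V^*}\times\DD.
\]

We claim that it is also $M^*$-generic for $\bar\RR=\RR\cap M^*$, which is the same product computed in $M^*$. Let $A\in M^*$ be a maximal antichain of $\bar\RR$, and let $Y\subseteq j(\theta)$ be the set of coordinates which its members use in the last two factors. By the $\Delta$-system lemma, $\bar\RR$ is $(2^\theta)^+$-$c.c.$ in $M^*$, so $M^*$ has an injection of $Y$ into $\mathcal P(\theta)$. Given $r\in\RR$, this injection turns the restriction $r\rest Y$ into an element of $H(\theta^+)^{V^*}\subseteq M^*$. Hence $r\rest Y\in\bar\RR$. It follows that $r\rest Y$, and therefore $r$, is compatible with a member of $A$. Thus $A$ is maximal in $\RR$, and the generic meets it, as claimed.

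Now $\bar\RR$ is $j(\kappa^+)$-$c.c.$ in $M^*$, and $M$ is a $j(\kappa^+)$-closed extension of $M^*$. By Fact \ref{easton}, $\bar\RR$ is $j(\kappa^+)$-$c.c.$ in $M$, and $(K,c_i,\pi)$ is generic over $M$. Finally $a^i\in M[K,c_i,\pi]$, so $a^i$ is good by Fact \ref{buk}.
\end{proof}

Lemma \ref{successor} is a first order statement of $V$, in the parameters $E,\theta,c,\pi,Z$, about what $\kappa^+$-$c.c.$ forcing notions force. It therefore holds in each $M_\xi$ of the images of these parameters, and there it turns good $\xi$-lists into good $(\xi+1)$-lists.

\begin{lemma}\label{limit}
Let $\xi<\Omega$ be a limit ordinal, and let $a_\eta$ be a good $\eta$-list for each $\eta<\xi$. Then every $\xi$-list $a\in\bigcap_{\eta<\xi}M_\eta[a_\eta]$ is good.
\end{lemma}

\begin{proof}
We check the criterion of Fact \ref{buk}. Let $f\in M_\xi[a]$ be a function from a set of ordinals to the ordinals. By (a), $f\in M_\zeta[a_\zeta]$ for each $\zeta<\xi$, and this model also contains the function
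\[
f_\zeta=\{(\alpha,\beta):(j_{\zeta\xi}(\alpha),j_{\zeta\xi}(\beta))\in f\}.
\]

By the minimality of $\Omega$, there are $\eta<\xi$ and a cofinal set $I\subseteq\xi\setminus\eta$ in $M_\eta$ with $|I|^{M_\eta}\le\kappa_\eta$. For $\zeta\in I$, use the goodness of $a_\zeta$ to choose $R_\zeta\supseteq f_\zeta$ which is $\kappa_\zeta$-narrow in $M_\zeta$. Then use (d) to choose $X_\zeta$, of size at most $\kappa_\eta$ in $M_\eta$, with $R_\zeta\in j_{\eta\zeta}(X_\zeta)$. By (a), all these choices can be made in $M_\eta[a_\eta]$. That model is a $\kappa_\eta^+$-$c.c.$ extension of $M_\eta$, so a single $X\in M_\eta$ with $|X|^{M_\eta}\le\kappa_\eta$ includes every $X_\zeta$.

In $M_\xi$, let $R$ be the union of the $\kappa_\xi$-narrow members of $j_{\eta\xi}(X)$. There are at most $\kappa_\xi$ of them, so $R$ is $\kappa_\xi$-narrow. Also $j_{\zeta\xi}(R_\zeta)\subseteq R$ for all $\zeta\in I$. Since $M_\xi$ is the direct limit, each pair in $f$ is the $j_{\zeta\xi}$-image of a pair in $f_\zeta$ for some $\zeta\in I$. Hence $f\subseteq R$.
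\end{proof}

\noindent\emph{The construction.}
Let $a_0$ be a sequence of $\theta$ Cohen subsets of $\omega$, generic over $V$. It is a good $0$-list. Working in $V[a_0]$, we define $\xi$-lists $a_\xi$ for $\xi\le\Omega$, good for $\xi<\Omega$, such that
\begin{equation}\label{cohere}
a_\xi(j_{\eta\xi}(\alpha))\cap\kappa_\eta=a_\eta(\alpha)\qquad(\eta\le\xi,\ \alpha<\theta_\eta).
\end{equation}
Given $a_\xi$, define $a_{\xi+1}$ by \eqref{step}, with $a_\xi$, $\kappa_\xi$, $j_{0\xi}(c)$, $j_{0\xi}(\pi)$ in place of $a,\kappa,c,\pi$, using the least $i$ for which the result is good. Lemma \ref{successor} provides such an $i$, and \eqref{pi}, transferred to $M_\xi$, maintains \eqref{cohere}. For limit $\xi$ put
\[
a_\xi(\beta)=\bigcup\{a_\eta(\alpha):\eta<\xi,\ j_{\eta\xi}(\alpha)=\beta\}\qquad(\beta<\theta_\xi).
\]
By \eqref{cohere} the sets in this union end-extend one another. So \eqref{cohere} persists, and any final segment of the earlier lists determines $a_\xi$.

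Write $W_\xi=M_\xi[a_\xi]$. From stage $\eta$ onward, the recursion can be run inside $W_\eta$ with the same result. Indeed, $W_\eta$ contains $a_\eta$, it defines the rest of the iteration by (a), and whether a $\zeta$-list $b$ is good is decided in $L[Z_\zeta,b]$. Consequently
\begin{equation}\label{decrease}
W_\xi\subseteq W_\eta\qquad(\eta\le\xi).
\end{equation}
In particular, Lemma \ref{limit} shows that $a_\xi$ is good at each limit $\xi<\Omega$, and the recursion reaches $\Omega$.

Let $N=W_\Omega$. For $\xi<\Omega$ we have $M_\Omega\subseteq N\subseteq W_\xi$. By (c) and the goodness of $a_\xi$, it follows that $\theta_\xi$ is a singular cardinal of $N$, and that its successor is $\theta_\xi^+$ in both $N$ and $W_\xi$.

\begin{claim}\label{power}
Let $\nu<\Omega$ be an infinite cardinal of $N$, and let $\xi$ be least with $\nu\le\kappa_\xi$. Then $N\models 2^\nu=\theta_\xi$.
\end{claim}

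\begin{proof}
Note that $\xi<\Omega$. The sets $a_\xi(\alpha)\cap\nu$, for $\alpha<\theta_\xi$, belong to $N$, since by \eqref{cohere} they are initial segments of entries of $a_\Omega$. We check that they are distinct.
\begin{itemize}
\item If $\xi=0$, they are the Cohen reals.
\item If $\xi=\eta+1$, then $\nu\ge\kappa_\eta^+$ by (c). The entries of $a_\xi$ already differ on $[\kappa_\eta,\kappa_\eta^+)$, by elementarity, because the sets $c_{i,\beta}\setminus\kappa$ are distinct.
\item If $\xi$ is a limit, then $\nu=\kappa_\xi$. Two ordinals below $\theta_\xi$ have preimages at a common successor stage, and we apply the previous case and \eqref{cohere}.
\end{itemize}
So $\mathcal P(\nu)^N$ has size at least $\theta_\xi$ in $W_\xi$, and by \eqref{upper} it has size exactly $\theta_\xi$ there. Therefore $\theta_\xi\le(2^\nu)^N<\theta_\xi^+$. The only cardinal of $N$ in this interval is $\theta_\xi$.
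\end{proof}

By the claim and (b), $\kappa_\xi$ is a strong limit cardinal of $N$ for every limit $\xi\le\Omega$. This includes $\kappa_\Omega=\Omega$. For $\eta<\Omega$, condition \eqref{omega} and the $\kappa_\eta^+$-$c.c.$ give
\[
\cf^N(\Omega)\ge\cf^{W_\eta}(\Omega)>\kappa_\eta.
\]
So $\Omega$ is inaccessible in $N$. Let $\Omega_*$ be the first inaccessible of $N$, and work in the $ZFC$ model $N_*=(V_{\Omega_*})^N$.

Let $\lambda$ be an uncountable cardinal. If $\lambda=\kappa_\xi$ for a limit $\xi$, then $2^{<\lambda}=\lambda$, and $\lambda$ is singular because there are no inaccessibles. Otherwise, by continuity, the set of critical points below $\lambda$ is empty or has a largest element. Claim \ref{power} then shows that $2^{<\lambda}=2^\nu$ for some infinite cardinal $\nu<\lambda$, and that this value is singular.
\end{proof}

\section{Consistently, small closed forcing notions always collapse cardinals}

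We turn to statement (2). An $\aleph_{\kappa^{++}}$-strong cardinal $\kappa$ is $(\kappa^++1)$-strong, so the next result contains \cite[Theorem 3.1]{GH}.

\begin{theorem}\label{main}
If some cardinal $\kappa$ is $(\kappa^++1)$-strong, then the following is consistent with $ZFC$: for every uncountable cardinal $\lambda$, each non-trivial $\lambda$-closed forcing notion of size at most $2^{<\lambda}$ collapses $2^{<\lambda}$.
\end{theorem}

\begin{proof}
The remaining ingredient is a form of \cite[Lemma 3.3]{GH}. We prove it by the disjoint refinement argument of Balcar and Vojt\'a\v{s} \cite{BV}.

\begin{lemma}\label{collapse}
Suppose that $\mu=2^{<\lambda}$ is singular, and that $\PP$ is non-trivial, $\lambda$-closed and of size at most $\mu$. Then $\PP$ adds a surjection from $\cf\mu$ onto $\mu$.
\end{lemma}

\begin{proof}
Fix an infinite cardinal $\rho<\mu$. Below any condition there is an antichain of size $\rho^+$. To get one, take $\nu<\lambda$ with $2^\nu>\rho$ and build a tree of conditions indexed by ${}^{\le\nu}2$, splitting at successor levels and taking lower bounds at limit levels.

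Next we show that for any $P\subseteq\PP$ of size at most $\rho$ there are pairwise incompatible conditions $q_p\le p$, for $p\in P$. Call an antichain \emph{rich} if each $p\in P$ is compatible either with none of its members or with more than $\rho$ of them. By Zorn's lemma, let $A$ be maximal among rich antichains. Suppose that some $p\in P$ is compatible with no member of $A$. Take an antichain $B$ of size $\rho^+$ below $p$. For each $r\in P$ which is compatible with at most $\rho$ members of $B$, discard those members. At most $\rho$ conditions are discarded, so the rest form a nonempty rich antichain. Adding it to $A$ contradicts maximality. Hence each $p\in P$ is compatible with more than $\rho$ members of $A$. We can therefore choose distinct $s_p\in A$ compatible with $p$, and then $q_p\le p,s_p$.

Now let $\langle\mu_i:i<\cf\mu\rangle$ be an increasing sequence of infinite cardinals cofinal in $\mu$. Write $\PP$ as an increasing union of sets $P_i$ with $|P_i|\le\mu_i$. Refine $P_i$ as above, and split each $q_p$ into $\mu_i$ incompatible conditions. This gives, for each $i$, pairwise incompatible conditions $q^i_{p,\alpha}\le p$, for $p\in P_i$ and $\alpha<\mu_i$. If $G$ is generic, then
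\[
\{(i,\alpha):q^i_{p,\alpha}\in G\text{ for some }p\in P_i\}
\]
is a partial function on $\cf\mu$. It is onto $\mu$ by density, since for any $p\in\PP$ and $\alpha<\mu$ there is $i$ with $p\in P_i$ and $\alpha<\mu_i$.
\end{proof}

In the model of Theorem \ref{arithmetic}, the lemma applies to every uncountable $\lambda$. This proves Theorem \ref{main}.
\end{proof}

\begin{remark}
Closure was used only to build the binary tree, and for that it is enough to follow a winning strategy along each branch. So, as in \cite{GH}, the conclusion extends to $\lambda$-strategically closed forcing notions.
\end{remark}

\section{Consistency of statements (1) and (2) together}

A different initial list gives statement (1) as well.

\begin{theorem}
In Theorem \ref{main} one may also require that every non-trivial $c.c.c.$ forcing notion adds a real.
\end{theorem}

\begin{proof}
Section 2 needs only two properties of $a_0$: it is good, and there are $\theta$ distinct sets of the form $a_0(\alpha)\cap\omega$. In $V$ we have $\theta^{\aleph_1}=\theta$ and $\cf\theta>\omega_1$. So the Solovay--Tennenbaum iteration \cite{ST} of length $\theta$ gives a $c.c.c.$ extension $V'$ which has no Souslin trees and satisfies $2^{\aleph_0}=2^{\aleph_1}=\theta$. Let $a_0\in V'$ enumerate $\mathcal P(\omega_1)^{V'}$. It has both properties.

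By \eqref{cohere} and \eqref{decrease}, the resulting model $N_*$ has the same subsets of $\omega_1$ as $V'$, so it has no Souslin trees. Statement (1) follows as in \cite[Section 2]{GH}. A non-trivial $c.c.c.$ forcing notion which adds no reals adds no $\omega$-sequences of ordinals. Its completion is then a Souslin algebra, and such an algebra yields a Souslin tree \cite{J}.
\end{proof}

\end{document}
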